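# A short proof that $(2k+1)$-connected tournaments with large minimum out-degree are $k$-linked

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão, Popielarz and Snyder proved that every $(2k+1)$-connected tournament with minimum out-degree at least a polynomial in $k$ is $k$-linked. We give a proof of about one page. It consists of one counting lemma on vertex cuts and a single application of Menger's theorem, and it never reroutes a path. In an independent final section we lower the best known degree bound from $7k^2+36k$ to $4k^2+26k$.

## 1. Introduction

Digraphs are finite, paths are directed, and "disjoint" means vertex-disjoint. A digraph is *semicomplete* if every two vertices are joined by at least one arc, so every tournament is semicomplete. A digraph is *$k$-connected* if it has more than $k$ vertices and remains strongly connected after the deletion of any set of fewer than $k$ vertices. It is *$k$-linked* if it has at least $2k$ vertices and, for all distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$, there are $k$ disjoint paths, the $i$th going from $x_i$ to $y_i$. We write $\delta^+$ for the minimum out-degree.

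### Previous results

Pokrovskiy [5] proved that $452k$-connected tournaments are $k$-linked. He conjectured that connectivity $2k$ suffices when all in- and out-degrees are large. Girão and Snyder [4] showed that $4k$ suffices when $\delta^+$ is large. Girão, Popielarz and Snyder [3] then proved the theorem considered here:

> There is a polynomial $f$ such that every $(2k+1)$-connected tournament with $\delta^+\ge f(k)$ is $k$-linked.

Zhou and Yan showed that $2k+1$ cannot be replaced by $2k$ [7], and that $f$ must be at least quadratic [8]. We know of three proofs of the theorem. The last two also cover semicomplete digraphs.

| Proof | $f(k)$ | Main tools |
|---|---|---|
| Girão, Popielarz and Snyder [3] | $Ck^{31}$ | subdivisions of complete digraphs, a structure lemma for out-neighbourhoods, three rerouting lemmas |
| Zhou and Yan [7] | $10^7k^4$ | the same strategy, with a splitting algorithm and a path-switching operation |
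| Zhou and Yan [8] | $7k^2+36k$ | nearly in-dominating sets, nearly out-dominating vertices, an iterative path adjustment procedure |

All three first build a linking structure and join it to the $y_i$ by Menger's theorem. They then modify the resulting paths until the $x_i$ have room to enter the structure.

### What is new

We give a new proof of the theorem, in the following form.

**Theorem 1.** *Every $(2k+1)$-connected semicomplete digraph with $\delta^+\ge 30k^4$ is $k$-linked.*

Deleting the sources $x_i$ lowers the connectivity by at most $k$. We show that deleting a further $k$ well-chosen out-neighbours of each source lowers it by at most *one* more. These $k^2$ vertices can be arranged into $k$ disjoint paths, each containing an out-neighbour of every source. Menger's theorem joins these paths to the $y_i$ in some order. The order does not matter, because any source can enter any of the paths.

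The complete proof is Section 2. It uses no subdivisions, dominating sets, minimal path systems or rerouting. To our knowledge, the deletion statement (Lemmas 3 and 4) and its use for linking are new.

Section 3 is not needed for Theorem 1. It shows that the optimal quadratic order also has a short proof, with a better constant than in [8].

**Theorem 2.** *Every $(2k+1)$-connected semicomplete digraph with $\delta^+\ge 4k^2+26k$ is $k$-linked.*

### Standard facts

We use only the following facts (see [1] for the first two).

* **Menger's theorem.** For vertex sets $U$ and $Y$ in a digraph, the maximum number of disjoint paths from $U$ to $Y$ equals the minimum size of a vertex set meeting all such paths. In particular, there are $k$ such paths if the digraph is $k$-connected and $|U|,|Y|\ge k$.
* **Rédei's theorem.** Every semicomplete digraph has a Hamilton path.
* **The degree bound.** If all out-degrees, or all in-degrees, of an $n$-vertex semicomplete digraph are at most $d$, then $\binom n2\le dn$, and so $n\le 2d+1$.

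## 2. Proof of Theorem 1

Fix $k\ge1$. A *cut* of a digraph $H$ is a partition $(A,S,B)$ of its vertex set such that $A,B\ne\emptyset$ and there is no arc from $A$ to $B$. We call $S$ its *separator*. A digraph with more than $k$ vertices is $k$-connected if and only if every separator has at least $k$ vertices.

Call a vertex $w$ of $H$ *removable in $H$* if $H-w$ is $k$-connected. A removable vertex lies in no separator of size at most $k$.

**Lemma 3.** *Let $W$ be a nonempty set of removable vertices in a semicomplete digraph $H$. Then there is $z\in W$ such that at least $|W|-30k^2$ vertices of $W\setminus\{z\}$ are removable in $H-z$.*

*Proof.* We may assume that $|W|>30k^2$. Put $s=k+1$, and call a cut $(A,S,B)$ of $H$ *bad* if $|S|\le s$ and $|S\cap W|\ge2$. If $z,w\in W$ are distinct and $w$ is not removable in $H-z$, then some bad cut has $z,w\in S$. We may therefore assume that every vertex of $W$ lies in the separator of a bad cut, since any other vertex of $W$ would serve as $z$. We need two observations.

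**(a)** *If $(A,S,B)$ is bad, then each $w\in S\cap W$ has an in-neighbour in $A$ and an out-neighbour in $B$.*

Otherwise we could move $w$ to $B$ or to $A$. This would leave a separator of size at most $k$ that still contains a removable vertex.

**(b)** *If $(A,S,B)$ and $(A',S',B')$ are bad and $|A|\le|A'|$, then each vertex of $A$ has at most $s$ out-neighbours in $B'$, and each vertex of $B'$ has at most $s$ in-neighbours in $A$.*

If $A\cap B'=\emptyset$, these neighbours lie in $S$ and in $S'$, respectively. Otherwise $A'\cap B=\emptyset$, because no arc can join $A\cap B'$ and $A'\cap B$ in either direction. So $A'\subseteq A\cup S$. All the neighbours in question lie in $(A\cup S)\setminus A'$, which has size $|A|+|S|-|A'|\le s$. This proves (b).

For $w\in W$, let $r(w)$ be the largest value of $|A|$ over all bad cuts $(A,S,B)$ with $w\in S$. Choose $z\in W$ with $r(z)$ smallest, and let $(A_0,S_0,B_0)$ be a bad cut attaining $r(z)$. Let $E$ be the set of vertices of $W$, including $z$, that share the separator of some bad cut with $z$. It suffices to show that $|E|\le30k^2$.

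Let $w\in E\cap B_0$. Take a bad cut $(A,S,B)$ with $z,w\in S$, so that $|A|\le r(z)=|A_0|$. By (a), $w$ has an in-neighbour $a\in A$. This vertex $a$ lies outside $A_0$, since $w\in B_0$, and by (b) it has at most $s$ out-neighbours in $B_0$. At most $3s+1$ vertices of $H$ have these two properties: at most $s$ in $S_0$ and, by the degree bound, at most $2s+1$ in $B_0$. Each of them accounts for at most $s$ vertices $w$. Hence $|E\cap B_0|\le s(3s+1)$.

Now let $w\in E\cap A_0$. Take a bad cut $(A,S,B)$ with $w\in S$ and $|A|=r(w)\ge|A_0|$. By (a), $w$ has an out-neighbour $b\in B$. This vertex $b$ lies outside $B_0$, and by (b) it has at most $s$ in-neighbours in $A_0$. The same count gives $|E\cap A_0|\le s(3s+1)$. Altogether,
$$|E|\le s+2s(3s+1)=6k^2+15k+9\le30k^2. \qquad\square$$

**Lemma 4.** *Let $W_1,\dots,W_m$, where $m\ge1$, be sets of removable vertices in a semicomplete digraph $H$, each of size greater than $30k^2(m-1)$. The sets may overlap or coincide. Then there are distinct vertices $z_i\in W_i$ such that $H-\{z_1,\dots,z_m\}$ is $k$-connected.*

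*Proof.* The case $m=1$ is the definition of removable. For $m>1$, apply Lemma 3 to $W_1\cup\dots\cup W_m$, and renumber so that the resulting vertex $z$ lies in $W_m$. Each of $W_1,\dots,W_{m-1}$ contains more than $30k^2(m-2)$ vertices that are removable in $H-z$. Put $z_m=z$ and apply induction to $H-z$. $\square$

*Proof of Theorem 1.* Let $D$ be the digraph, and let $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$ be the terminals. The digraph $H=D-X$ is $(k+1)$-connected, so all its vertices are removable. Let $N_i$ be the set of out-neighbours of $x_i$ outside $X\cup Y$. Then
$$|N_i|\ge 30k^4-2k>30k^2(k^2-1).$$
Apply Lemma 4 with $m=k^2$, listing each $N_i$ exactly $k$ times. We obtain a set $Z$ of distinct vertices $z_{ij}\in N_i$, for $1\le i,j\le k$, such that $H-Z$ is $k$-connected.

For each $j$, Rédei's theorem gives a path $P_j$ with vertex set $\{z_{1j},\dots,z_{kj}\}$. Since $\delta^+(D)\ge k^2+3k$, we can choose distinct vertices $v_1,\dots,v_k$ outside $X\cup Y\cup Z$ such that $v_j$ is an out-neighbour of the last vertex of $P_j$. By Menger's theorem, $H-Z$ contains disjoint paths $Q_1,\dots,Q_k$, where $Q_j$ starts at $v_j$ and ends in $Y$.

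For each $i$, let $j$ be the index for which $Q_j$ ends at $y_i$. Go from $x_i$ to $z_{ij}$, follow $P_j$ to its end, step to $v_j$, and follow $Q_j$ to $y_i$. Different $i$ use different $j$, so these $k$ paths are disjoint. $\square$

## 3. A quadratic bound

To prove Theorem 2 we delete at most one out-neighbour of each source, and we preserve only the paths from one fixed set $U$ to $Y$. Each deletion then costs $O(k)$ candidates instead of $O(k^2)$.

The new step is Lemma 6, which takes the place of the path adjustment procedure of [8]. Its use of an extra path with a movable end goes back to [3]. Lemma 5 and the final linking step follow Zhou, Bang-Jensen and Yan [6], who proved that $3k$-connected semicomplete digraphs with $\delta^+\ge22k$ are $k$-linked. We prove everything we use.

**Lemma 5.** *Every semicomplete digraph $G$ with at least $m$ vertices has a set $T$ of $m$ vertices with the following property. For each $t\in T$ and each vertex set $S$ not containing $t$, all but at most $2|S|$ vertices outside $S\cup T$ can be reached from $t$ by a path of length at most two in $G-S$.*

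*Proof.* By deleting arcs we may assume that $G$ is a tournament. Let $T$ consist of $m$ vertices of largest out-degree. Given $t$ and $S$, let $B$ be the set of vertices outside $S\cup T$ that cannot be reached in this way. Each $b\in B$ sends an arc to $t$ and to every out-neighbour of $t$ outside $S$. These are more than $d^+(t)-|S|$ vertices, and none of them lies in $B$. Since $d^+(b)\le d^+(t)$, the vertex $b$ has fewer than $|S|$ out-neighbours in $B$. The degree bound gives $|B|\le2|S|$. $\square$

**Lemma 6.** *Let $H$ be a $(k+1)$-connected semicomplete digraph, and let $U,Y$ be disjoint vertex sets with $|U|>k=|Y|$. Let $W_1,\dots,W_m$, where $0\le m\le k$, be sets of at least $4k^2$ vertices each, all outside $U\cup Y$. Then there are distinct vertices $z_i\in W_i$ such that $H-\{z_1,\dots,z_m\}$ contains $k$ disjoint paths from $U$ to $Y$.*

*Proof.* For $m=0$ this is Menger's theorem, so let $m\ge1$. Let $G$ be an induced subdigraph of $H$ containing $U\cup Y$. Call a vertex $w\notin U\cup Y$ *free in $G$* if $G$ contains $k+1$ disjoint paths from $U$ to $Y\cup\{w\}$. In that case $G-w$ contains $k$ disjoint paths from $U$ to $Y$.

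**Claim.** *If $W$ is a set of at least $k+2$ free vertices in $G$, then there is $z\in W$ such that at least $|W|-(4k+3)$ vertices of $W\setminus\{z\}$ are free in $G-z$.*

Apply Lemma 5 to $G[W]$ to get a set $T$ of size $k+2$. The vertices of $T$ are free, so $G$ contains $k+1$ disjoint paths from $U$ to $Y\cup T$. Stop each at its first vertex in $Y\cup T$, and choose $z\in T$ lying on none of the stopped paths.

Add to $G-z$ a new vertex $y^*$, with an arc to $y^*$ from each vertex of $W\setminus\{z\}$ that is not free in $G-z$. There are no $k+1$ disjoint paths from $U$ to $Y\cup\{y^*\}$, since the predecessor of $y^*$ would then be free. By Menger's theorem, some set $S$ of at most $k$ vertices meets every path from $U$ to $Y\cup\{y^*\}$. Since $G-z$ contains $k$ disjoint paths from $U$ to $Y$, we have $y^*\notin S$. Consequently, every vertex of $W$ that is reachable from $U\setminus S$ in $G-z-S$ is free in $G-z$.

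One of the $k+1$ stopped paths avoids $S$. It cannot end in $Y$, so it ends at some $t\in T$. By the choice of $T$, this vertex $t$ reaches in $G-z-S$ all but at most $2(k+1)$ vertices of $W\setminus(S\cup T)$. So the number of vertices of $W$, counting $z$, that are not free in $G-z$ is at most
$$2(k+1)+|S|+|T\setminus\{t\}|\le4k+3.$$
This proves the claim.

By Menger's theorem, all vertices of the sets $W_i$ are free in $H$. Starting with $G=H$, perform the following round $m$ times. Apply the claim to the union of those $W_i$ that have no representative yet, and make $z$ the representative $z_i$ of one such set containing it. Then delete $z$ from $G$, and keep in the remaining sets only the vertices that are still free.

Before each round, each remaining set has at least $4k^2-(k-1)(4k+3)=k+3$ vertices, so the claim applies. The last representative was free when it was deleted, so the required paths exist. $\square$

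*Proof of Theorem 2.* Let $D$ be the digraph, and let $X$ and $Y$ be the terminal sets as before. Apply Lemma 5 to $D-X-Y$ with all arcs reversed, obtaining a set $U$ of size $3k$. Put $R=V(D)\setminus(X\cup Y\cup U)$. Every vertex has at least $4k^2+21k$ out-neighbours in $R$.

Call a vertex of $R$ *high* if it has at least $2k$ out-neighbours in $U$. Every other vertex of $R$ has more than $k$ in-neighbours in $U$. Let $I$ be the set of indices $i$ for which $x_i$ has at least $4k^2$ high out-neighbours.

Apply Lemma 6 to $D-X$. It gives a set $Z$ of distinct high out-neighbours $z_i$ of $x_i$, for $i\in I$, and disjoint paths $Q_1,\dots,Q_k$ in $D-X-Z$, where $Q_i$ goes from $U$ to $y_i$. Keeping $Z$ fixed, choose these paths with minimum total length. Then $Q_i$ meets $U$ only in its first vertex $u_i$. Put $U'=U\setminus\{u_1,\dots,u_k\}$.

Each $z_i$ has at least $k$ out-neighbours in $U'$. So for $i\in I$ we can choose disjoint paths $P_i=x_iz_ip_i$ with $p_i\in U'$. For $i\notin I$, let $P_i$ consist of the single vertex $p_i=x_i$. In both cases,

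$$p_i\text{ has at least }21k\text{ out-neighbours in }R\text{ that have an in-neighbour in }U'. \tag{$*$}$$

Indeed, for $i\in I$ all out-neighbours of $p_i$ in $R$ qualify, and for $i\notin I$ all those that are not high qualify.

For $i=1,\dots,k$ in turn, we choose a path $C_i$ of length at most two from an out-neighbour of $p_i$ to $u_i$. Let $F$ be the set of vertices of $R$ that lie in $Z$, lie on an earlier $C_j$, or are the second or third vertex of some $Q_j$. Then $|F|<5k$, so $S=F\cup(U\setminus\{u_i\})$ has fewer than $8k$ vertices. By the choice of $U$, fewer than $5k+16k=21k$ vertices of $R$ fail to have a path of length at most two to $u_i$ in $D-X-Y-S$. So one of the vertices in $(*)$, say $w$, has such a path. Call it $C_i$.

We check that $C_i-u_i$ avoids every $Q_j$. Otherwise, let $q$ be its first vertex that lies on some $Q_j$. Since $q\in R\setminus F$, at least three vertices precede $q$ on $Q_j$. Replace them by an in-neighbour of $w$ in $U'$, followed by $w$ if $w\ne q$. This gives a shorter system of disjoint paths from $U$ to $Y$ in $D-X-Z$, a contradiction.

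Hence the concatenations $P_iC_iQ_i$ are disjoint paths, the $i$th going from $x_i$ to $y_i$. $\square$

**Further credit.** Observation (b) in Lemma 3 expresses the fact that small cuts of a semicomplete digraph are almost nested. This is a familiar theme in work on the pathwidth of tournaments, such as [2]. The choice of $z$ in that lemma imitates the classical earliest-finish rule for selecting disjoint intervals.

## References

1. J. Bang-Jensen and G. Gutin, *Digraphs: Theory, Algorithms and Applications*, 2nd ed., Springer, 2009.
2. A. Fradkin and P. Seymour, Tournament pathwidth and topological containment, *J. Combin. Theory Ser. B* 103 (2013), 374–384.
3. A. Girão, K. Popielarz and R. Snyder, $(2k+1)$-connected tournaments with large minimum out-degree are $k$-linked, *Combinatorica* 41 (2021), 815–837. arXiv:1912.00710.
4. A. Girão and R. Snyder, Highly linked tournaments with large minimum out-degree, *J. Combin. Theory Ser. B* 139 (2019), 251–266. arXiv:1801.08249.
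5. A. Pokrovskiy, Highly linked tournaments, *J. Combin. Theory Ser. B* 115 (2015), 339–347.
6. J. Zhou, J. Bang-Jensen and J. Yan, On the $k$-linkage problem for generalizations of semicomplete digraphs, arXiv:2503.10295 (2025).
7. J. Zhou and J. Yan, Solutions to the linkage conjecture in tournaments, arXiv:2412.08180 (2024).
8. J. Zhou and J. Yan, Proof of the linkage conjecture for highly connected tournaments, arXiv:2507.22651 (2025).
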